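\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A Dichotomy for the Vanishing Viscosity Rate of Non-Convex Hamilton-Jacobi Equations with Convex Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
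We study the rate at which solutions of
$$
\partial_tu^\eps+H(\nabla u^\eps)=\eps\Delta u^\eps \quad\hbox{on } (0,\infty)\times\R^d,\qquad u^\eps(0,\cdot)=g,
$$
converge as $\eps\to0$, when $g$ is convex and Lipschitz and no convexity is imposed on $H$. For real analytic Hamiltonians, in any dimension, we characterize when the Crandall-Lions rate $\sqrt\eps$ can be improved. The worst error is exactly of order $\sqrt\eps$ if, on some simplex, $H$ lies above its affine interpolant and touches it at infinitely many points. Otherwise it is $O(\eps^{1/2+\delta})$ for some $\delta>0$. For every locally Lipschitz $H$, we also identify the coefficient of $\sqrt\eps$ in the error, and we show that convex $C^{1,1}$ data give the rate $\eps\log(1/\eps)$, with a sharp constant independent of $H$. The proofs rest on an extension of Hopf's formula to the viscous equation, where the dual variable becomes a martingale.
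\end{abstract}

\section{Introduction and main results}

Let $H:\R^d\to\R$ be a locally Lipschitz Hamiltonian and let $g$ be a Lipschitz function on $\R^d$. For $\eps\geq0$, denote by $u^\eps$ the viscosity solution of
\begin{equation}\label{HJ}
\left\{\begin{array}{rcl}
\partial_tu^\eps+H(\nabla u^\eps)&=&\eps\Delta u^\eps\quad\hbox{on }(0,\infty)\times\R^d,\\
u^\eps(0,x)&=&g(x),
\end{array}\right.
\end{equation}
and write $u=u^0$. We are concerned with the classical estimate
\begin{equation}\label{CL}
|u^\eps(t,x)-u(t,x)|\leq C\sqrt{\eps t},
\end{equation}
and with the problem of deciding which Hamiltonians give a better rate.

The rate $\sqrt\eps$ goes back to Fleming \cite{F} and to Crandall and Lions \cite{C-L}, and Evans \cite{E} later recovered it by the adjoint method. Qian, Sprekeler, Tran and Yu \cite{QSTY} showed that it is attained when $H$ is affine on a segment, and found numerical evidence for exponents between $1/2$ and $1$ for other Hamiltonians. Chaintron and Daudin \cite{C-D1,C-D2} and Cirant and Goffi \cite{C-G} then obtained the optimal rate $\eps\log(1/\eps)$ for uniformly convex $H$. The latter authors also proved exponents above $1/2$ for strictly convex Hamiltonians such as $|p|^\gamma$, $\gamma>2$. Much less is known without convexity. In dimension one, Tang, Teng and Xin \cite{TTX} obtained fractional $L^1$ rates for piecewise smooth solutions of non-convex conservation laws. The general non-convex estimates of Cecchin and Goffi \cite{Ce-G} have exponents at most $1/2$. For $d\geq2$ and $H$ neither convex nor concave, we know of no earlier uniform improvement of (\ref{CL}) that survives the formation of singularities.

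We shall settle the problem for analytic Hamiltonians in the setting of Hopf's formula \cite{H,B-E}, where convexity is required of the datum and not of the Hamiltonian. In this setting,
\begin{equation}\label{Hopf}
u(t,x)=\max\{\langle x,p\rangle-g^*(p)-tH(p);\ p\in\R^d\},
\end{equation}
where $g^*$ is the Legendre transform of $g$. Such solutions develop shocks even when $g$ is smooth. Concave data are covered as well, by passing to $-u^\eps$ and $-H(-\,\cdot)$. Our hypotheses involve a set $K$ of admissible slopes:
\begin{trivlist}
\item (A1) $H$ is locally Lipschitz, and $K\subset\R^d$ is non-empty, compact, convex and contained in the ball $\{|p|\leq L\}$, where $L>0$.
\item (A2) The graph $\Sigma=\{(p,H(p));\ p\in K\}$ is subanalytic.
\end{trivlist}
Condition (A2) holds whenever $H$ is real analytic or semi-algebraic and $K$ is a ball or a polytope. Let $\mC(K)$ be the class of finite convex functions on $\R^d$ whose subgradients lie in $K$, and consider the worst error
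$$
\mE_K(\eps):=\sup\{|u^\eps(1,x)-u(1,x)|;\ g\in\mC(K),\ x\in\R^d\}.
$$
By scaling, the worst error at time $t$ is $t\,\mE_K(\eps/t)$. Its size is governed by the following notion.

\begin{defn}\rm
Let $S\subset\R^d$ be a simplex of any dimension, and let $\ell_S$ be the affine function on $S$ that agrees with $H$ at the vertices. We say that $S$ is {\it flat} for $H$ if $H\geq\ell_S$ on $S$ and the {\it contact set} $\{p\in S;\ H(p)=\ell_S(p)\}$ is infinite.
\end{defn}

Our main result is established in Sections 4 and 5.

\begin{thm}\label{dichotomy}
Assume (A1) and (A2).
\begin{enumerate}
\item If $K$ contains a flat simplex, then $\mE_K(\eps)/\sqrt\eps$ has a finite positive limit as $\eps\to0$. Moreover, there are a piecewise linear $g\in\mC(K)$, a vector $\xi\in\R^d$ and $c>0$ such that
\begin{equation}\label{slow}
u^\eps(t,t\xi)-u(t,t\xi)\geq c\sqrt{\eps t}\qquad\hbox{for all }\eps,t>0.
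\end{equation}
\item If $K$ contains no flat simplex, then there are $C,\delta>0$, depending only on $H$ and $K$, such that
\begin{equation}\label{fast}
\mE_K(\eps)\leq C\eps^{\frac12+\delta}\qquad\hbox{for all }\eps>0.
\end{equation}
\end{enumerate}
\end{thm}

For a real analytic $H$, a segment is flat exactly when $H$ is affine on it, which is the obstruction found in \cite{QSTY}. Corollary \ref{radial} below shows that simplices of higher dimension give further obstructions. For more regular data, all of them disappear.

\begin{thm}\label{log}
Let $L,\kappa,t>0$.
\begin{enumerate}
\item If $g$ is convex and $L$-Lipschitz and $\nabla g$ is $\kappa$-Lipschitz, then for every locally Lipschitz $H$, every $\eps>0$ and every $x\in\R^d$,
\begin{equation}\label{logbound}
0\leq u^\eps(t,x)-u(t,x)\leq d\kappa t\,\eps\left(1+\log\Big(1+\frac{L^2}{2d\kappa^2t\,\eps}\Big)\right).
\end{equation}
\item There are such $g$ and $H$ for which $u^\eps(t,0)-u(t,0)=d\kappa t\,\eps\log(1/\eps)+O(\eps)$ as $\eps\to0$.
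\end{enumerate}
\end{thm}

Both theorems will be derived from a viscous counterpart of (\ref{Hopf}). We write $P\in\mM_t(K)$ if $P=(P_s)_{0\leq s\leq t}$ is a c\`adl\`ag martingale with values in $K$, relative to a filtration $(\mF_s)$ that satisfies the usual conditions and carries a standard $d$-dimensional $(\mF_s)$-Brownian motion $B$. The probability space may vary with $P$. We call $P$ {\it Brownian} if $(\mF_s)$ is the augmented filtration of $B$.

\begin{thm}\label{formula}
Assume (A1) and let $g\in\mC(K)$. Then, for all $\eps\geq0$, $t>0$ and $x\in\R^d$,
\begin{equation}\label{SH}
u^\eps(t,x)=\sup\left\{\E\Big[\langle x+\sqrt{2\eps}B_t,P_t\rangle-g^*(P_t)-\int_0^tH(P_s)\,ds\Big];\ P\in\mM_t(K)\right\}.
\end{equation}
The supremum does not change if it is restricted to Brownian martingales.
\end{thm}

Thus $u^\eps(t,x)$ is a convex function of $\sqrt\eps$, and its slope at the origin can be identified. Let $Z(t,x)$ be the set of maximizers in (\ref{Hopf}). Say that $P\in\mM_t(K)$ is {\it optimal at $(t,x)$} if $P_s\in Z(t,x)$ almost surely for all $s<t$, and if $\E\,g^*(P_s)$ is constant on $[0,t]$.

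\begin{thm}\label{expansion}
Assume (A1) and let $g\in\mC(K)$. For every $t>0$ and $x\in\R^d$, the quotient $(u^\eps(t,x)-u(t,x))/\sqrt{2\eps}$ is non-decreasing in $\eps$, and
\begin{equation}\label{limit}
\lim_{\eps\to0}\frac{u^\eps(t,x)-u(t,x)}{\sqrt{2\eps}}=\max\{\E\langle B_t,P_t\rangle;\ P\hbox{ optimal at }(t,x)\}.
\end{equation}
\end{thm}

An error of order $\sqrt\eps$ therefore occurs exactly when an optimal martingale can diffuse inside $Z(t,x)$. It does not need a segment for that. It may follow a curved arc, provided the drift created by the curvature is cancelled by jumps, and the vertices of a flat simplex are where these jumps land. For isotropic Hamiltonians, the criterion becomes explicit.

\begin{cor}\label{radial}
Let $d\geq2$.
\begin{enumerate}
\item Let $H(p)=h(|p|)$, where $h$ is even, real analytic and non-constant, and let $K=\{|p|\leq R\}$. If $h$ has a local minimum at some $a\in(0,R)$ and $h(b)=h(a)$ for some $b\in(a,R]$, then (\ref{slow}) holds for some $g\in\mC(K)$, $\xi\in\R^d$ and $c>0$. In all other cases (\ref{fast}) holds.
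\item The polynomial $H_0(p)=(|p|^2-1)^2(4-|p|^2)$ is affine on no segment, yet for $H=H_0$ and $g(x)=2|x|$,
$$
u^\eps(t,0)-u(t,0)=(1+o(1))\sqrt{2(d-1)\eps t}\qquad\hbox{as }\eps\to0.
$$
\end{enumerate}
\end{cor}

The double well $(|p|^2-1)^2$, for instance, satisfies (\ref{fast}) on every ball centered at the origin.

Several ingredients have a history. For convex $H$, formula (\ref{SH}) is a form of Bismut's duality in stochastic control \cite{Bi}. The martingale property of $\nabla u^\eps$ along the characteristic diffusion underlies the basic estimate of the adjoint method \cite{E}. The optimization of $\E\int H(P_s)\,ds$ over martingales, for non-convex $H$, appears in the work of Cardaliaguet and Rainer \cite{C-R} on games with incomplete information. Maximal covariance problems were used in that theory by De Meyer \cite{DM} and Gensbittel \cite{Ge}. The main step in our proof of (\ref{fast}) is an occupation estimate, Lemma \ref{occupation}, which combines the \L ojasiewicz inequality with the self-concordant barriers of Nesterov and Nemirovskii \cite{N-N}.

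Our characterization concerns convex or concave data. For general Lipschitz data with slopes in $K$, Theorem \ref{dichotomy} shows that (\ref{CL}) can be improved only if neither $H$ nor $-H$ has a flat simplex in $K$. We do not know whether this necessary condition is then sufficient.

\section{The martingale duality}

We start with some standard facts about (\ref{HJ}); see \cite{C-L,CIL}. The comparison principle holds among functions that are uniformly continuous on strips $[0,T]\times\R^d$. If $g$ is $L$-Lipschitz, then so is $u^\eps(t,\cdot)$. If $\tilde u^\eps$ corresponds to a Hamiltonian $\tilde H$ and to an $L$-Lipschitz datum $\tilde g$, then
\begin{equation}\label{stab}
|u^\eps(t,x)-\tilde u^\eps(t,x)|\leq\|g-\tilde g\|_\infty+t\max_{|p|\leq L}|H(p)-\tilde H(p)|.
\end{equation}
For $g\in\mC(K)$, the function $g^*$ is lower semi-continuous, bounded below by $-g(0)$, and infinite outside $K$. Matrices are given the Hilbert-Schmidt norm.

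Fix $g\in\mC(K)$ and $(t,x)$. Let $J_\eps(P)$ be the expectation in (\ref{SH}), and define the {\it covariance} and the {\it defect} of $P\in\mM_t(K)$ by
$$
\Cov(P)=\E\langle B_t,P_t\rangle\qquad\hbox{and}\qquad D(P)=u(t,x)-J_0(P).
$$
Note that $|\Cov(P)|\leq L\sqrt{dt}$. A Brownian martingale can be written as $P_s=P_0+\int_0^sa_r\,dB_r$ for a matrix-valued process $a$, and then
\begin{equation}\label{rep}
\Cov(P)=\E\int_0^t\tr a_s\,ds\qquad\hbox{and}\qquad\E\int_0^t|a_s|^2\,ds\leq L^2.
\end{equation}

\begin{lem}\label{defect}
For every $P\in\mM_t(K)$ we have $D(P)\geq0$, with equality if and only if $P$ is optimal at $(t,x)$. If $D(P)<\infty$, then
\begin{equation}\label{Jensen}
D(P)\geq\frac1t\int_0^t\E[g^*(P_t)-g^*(P_s)]\,ds.
\end{equation}
\end{lem}

\noindent{\bf Proof:} If $\E\,g^*(P_t)=\infty$, then $D(P)=\infty$ and $P$ is not optimal. Otherwise, $\E\,g^*(P_s)$ is finite and non-decreasing in $s$ by Jensen's inequality. By (\ref{Hopf}), the function
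$$
\psi(p)=u(t,x)-\langle x,p\rangle+g^*(p)+tH(p)
$$
is non-negative and vanishes exactly on the compact set $Z(t,x)$. Since $\E P_s$ is constant,
$$
D(P)=\frac1t\int_0^t\E\,\psi(P_s)\,ds+\frac1t\int_0^t\E[g^*(P_t)-g^*(P_s)]\,ds.
$$
Both integrands are non-negative, and they vanish if $P$ is optimal. Conversely, if they vanish for almost every $s$, then they vanish for all $s<t$, because $P$ is right-continuous, $Z(t,x)$ is closed, and $g^*$ is continuous on $Z(t,x)$.\qed

\noindent{\bf Proof of Theorem \ref{formula}:} For $\eps=0$, use Lemma \ref{defect} and a constant martingale in $Z(t,x)$.

Let now $\eps>0$. Mollification preserves $\mC(K)$ and changes $g$, hence also $g^*$, by a uniformly small amount. By (\ref{stab}), we may therefore assume that $H\in C_c^\infty(\R^d)$ and that $g$ is smooth with bounded derivatives of all positive orders. The function $w(s,y)=u^\eps(t-s,y)$ then has the same regularity on $[0,t]\times\R^d$, and
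\begin{equation}\label{back}
\partial_sw+\eps\Delta w=H(\nabla w).
\end{equation}

Let $P\in\mM_t(K)$, let $b$ be a bounded progressively measurable process, and set
$$
X_s=x-\int_0^sb_r\,dr+\sqrt{2\eps}B_s,\qquad Q_s=\nabla w(s,X_s).
$$
It\^o's formula and the martingale property of $P$ give respectively
\begin{eqnarray*}
\E\,g(X_t)&=&u^\eps(t,x)+\E\int_0^t\big(H(Q_s)-\langle b_s,Q_s\rangle\big)\,ds,\\
\E\langle X_t,P_t\rangle&=&\E\langle x+\sqrt{2\eps}B_t,P_t\rangle-\E\int_0^t\langle b_s,P_s\rangle\,ds.
\end{eqnarray*}
It follows that
\begin{eqnarray}
u^\eps(t,x)-J_\eps(P)&=&\E\big[g(X_t)+g^*(P_t)-\langle X_t,P_t\rangle\big]\nonumber\\
&&+\,\E\int_0^t\big(H(P_s)-H(Q_s)+\langle b_s,Q_s-P_s\rangle\big)\,ds.\label{identity}
\end{eqnarray}
The first expectation is non-negative by Fenchel's inequality. To deal with the second, let $\lambda$ be the Lipschitz constant of $H$, let $\eta>0$, and choose the feedback
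$$
b_s=\lambda\frac{Q_s-P_s}{\sqrt{|Q_s-P_s|^2+\eta^2}}.
$$
This drift is bounded and uniformly Lipschitz as a function of $X_s$, so the equation for $X$ has an adapted solution. We have
$$
\langle b_s,Q_s-P_s\rangle\geq\lambda|Q_s-P_s|-\lambda\eta\geq H(Q_s)-H(P_s)-\lambda\eta.
$$
Letting $\eta\to0$ in (\ref{identity}), we get $J_\eps(P)\leq u^\eps(t,x)$.

For the reverse inequality, work in the filtration of $B$ and choose $b_s=\nabla H(Q_s)$. Differentiating (\ref{back}) in $y$ shows that $dQ_s=\sqrt{2\eps}\,\nabla^2w(s,X_s)\,dB_s$. Thus $Q$ is a Brownian martingale, and it takes values in $K$ since $Q_t=\nabla g(X_t)\in K$. For $P=Q$, both terms on the right of (\ref{identity}) vanish.\qed

We shall use Theorem \ref{formula} in the form
\begin{equation}\label{key}
u^\eps(t,x)-u(t,x)=\sup\big\{\sqrt{2\eps}\,\Cov(P)-D(P);\ P\in\mM_t(K)\big\}.
\end{equation}
It shows that $0\leq u^\eps-u\leq L\sqrt{2d\eps t}$. Since $D\geq0$, it also shows that $(u^\eps-u)/\sqrt{\eps}$ and $\mE_K(\eps)/\sqrt\eps$ are non-decreasing in $\eps$. In particular, both have finite limits as $\eps\to0$.

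\section{The first order expansion}

We need a compactness property in the spirit of Meyer and Zheng \cite{M-Z}, which has a short proof for bounded martingales.

\begin{lem}\label{compact}
Every sequence in $\mM_t(K)$ has a subsequence $(P^n)$ for which there is $P\in\mM_t(K)$ with $\Cov(P)=\lim\Cov(P^n)$ and $D(P)\leq\liminf D(P^n)$.
\end{lem}

\noindent{\bf Proof:} Let $I=(\mathbb{Q}\cap[0,t))\cup\{t\}$. The laws of $(B^n,(P^n_q)_{q\in I})$ are tight on $C([0,t];\R^d)\times K^I$, so along a subsequence they converge to the law of some $(B,(\Pi_q)_{q\in I})$. Let $\mG_s$ be generated by the variables $B_r$ and $\Pi_q$ with $r,q\leq s$. Testing against bounded continuous functions of finitely many of these variables, we see that $B$ is a $(\mG_s)$-Brownian motion and that $\Pi_q=\E[\Pi_t|\mG_q]$. Let $(\mF_s)$ be the usual augmentation of $(\mG_s)$, for which $B$ is still a Brownian motion. Let $P_s$ be the c\`adl\`ag version of $\E[\Pi_t|\mF_s]$. Then $P\in\mM_t(K)$ and $P_t=\Pi_t$, so that
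$$
\Cov(P^n)\to\Cov(P),\qquad\E P^n_t\to\E P_t,\qquad\E\,g^*(P_t)\leq\liminf\E\,g^*(P^n_t).
$$

The functions $V_n(q)=\E|P^n_q|^2$ converge on $I$ to the non-decreasing function $V(q)=\E|\Pi_q|^2$. For $q<s<q'$ with $q,q'\in I$, the orthogonality of martingale increments gives
$$
\E|P^n_s-P^n_{q'}|^2\leq V_n(q')-V_n(q)\qquad\hbox{and}\qquad\E|P_s-\Pi_{q'}|^2\leq V(q')-V(q).
$$
For all but countably many $s$, the last quantity can be made arbitrarily small. Since $H$ is Lipschitz on $K$, we have $\E H(P^n_s)\to\E H(P_s)$ for such $s$, and dominated convergence completes the proof.\qed

\noindent{\bf Proof of Theorem \ref{expansion}:} Monotonicity was noted after (\ref{key}). Let $\Lambda\geq0$ be the limit in (\ref{limit}). By (\ref{key}) and Lemma \ref{defect}, $\Lambda\geq\Cov(P)$ for every optimal $P$. Taking $\sqrt{2\eps}=1/n$ in (\ref{key}), we find $P^n$ such that
$$
\Cov(P^n)-nD(P^n)\geq\Lambda-1/n.
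$$
The covariances are bounded, hence $D(P^n)\to0$ and $\liminf\Cov(P^n)\geq\Lambda$. Lemmas \ref{compact} and \ref{defect} now yield an optimal $P$ with $\Cov(P)\geq\Lambda$.\qed

\section{The slow rate on flat simplices}

We collect here the facts about subanalytic sets that are needed in this section and the next. They can be found in Bierstone and Milman \cite{B-M}. Bounded subanalytic sets are stable under finite unions, intersections, differences, products and projections. In particular, taking a maximum or a minimum over a compact subanalytic set of parameters preserves the class of continuous subanalytic functions on compact sets.

\begin{prop}\label{sub}
\begin{enumerate}
\item An infinite bounded subanalytic set contains a non-constant analytic arc.
\item The fibres of a compact subanalytic set under a linear projection have a bounded number of connected components.
\item (\L ojasiewicz) If $f,r\geq0$ are continuous subanalytic functions on a compact subanalytic set, and if $r=0$ wherever $f=0$, then $r\leq Cf^\theta$ for some $C>0$ and $\theta\in(0,1]$.
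\end{enumerate}
\end{prop}

\noindent{\bf Proof of Theorem \ref{dichotomy}, part 1:} By the observations following (\ref{key}), it suffices to prove (\ref{slow}). Let $S\subset K$ be flat. Passing to a face, we may assume that infinitely many contact points lie in the relative interior of $S$. By Proposition \ref{sub}, these points include a smooth arc $\gamma:[-1,1]\to S$. After shortening and reparametrizing it, we have $\langle e,\gamma'\rangle>0$ on $[-1,1]$ for some unit vector $e$.

Let $v_0,\dots,v_k$ be the vertices of $S$, write $\ell_S(p)=\langle\xi,p\rangle+\ell_0$ with $\xi\in\R^d$, and take $g(y)=\max_i\langle v_i,y\rangle$. Then $g^*$ is zero on $S$ and infinite elsewhere, so $Z(1,\xi)$ is the contact set. Every martingale with values in this set is therefore optimal at $(1,\xi)$.

Write $\gamma=\sum_i\beta_iv_i$ in barycentric coordinates. The $\beta_i$ are smooth and positive on $[-1,1]$. For $\lambda$ large enough, the functions $\pi_i=\beta_i-\beta_i''/(2\lambda)$ are then non-negative, and
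\begin{equation}\label{jump}
\sum_i\pi_i=1,\qquad\frac12\gamma''+\lambda\sum_i\pi_i(v_i-\gamma)=0.
\end{equation}
Let $\sigma$ be the exit time of $\langle e,B_s\rangle$ from $(-1,1)$, let $\vartheta_s=\langle e,B_{s\wedge\sigma}\rangle$, and let $\tau$ be an independent exponential time of rate $\lambda$. The process $P$ follows $\gamma(\vartheta_s)$, except that if $\tau<\sigma$, it jumps at time $\tau$ to the vertex $v_i$ with probability $\pi_i(\vartheta_\tau)$ and stays there. We use the augmented filtration generated by $B$ and $P$, in which $B$ is a Brownian motion.

By It\^o's formula, the drift of $P$ before $\sigma\wedge\tau$ is the second expression in (\ref{jump}), evaluated at $\vartheta_s$. After that time $P$ is constant. Thus $P$ is a martingale with values in the contact set, and
$$
\Cov(P)=\E\int_0^{1\wedge\sigma\wedge\tau}\langle e,\gamma'(\vartheta_s)\rangle\,ds>0.
$$
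Now (\ref{key}) gives (\ref{slow}) at $t=1$, with $c=\sqrt2\,\Cov(P)$. Since $g$ is positively homogeneous, $u^\eps(t,t\xi)=t\,u^{\eps/t}(1,\xi)$, and the general case follows.\qed

\section{The power gain in the absence of flat simplices}

Throughout this section, (A1) and (A2) hold and $K$ contains no flat simplex. All constants depend only on $H$ and $K$. For $z=(p,y)\in K\times\R$, we measure the depth of $z$ below the graph $\Sigma$ by the Lipschitz function
$$
\Gamma(z)=H(p)-y.
$$

\begin{defn}\rm
Let $0<\eta\leq1/2$. An {\it $\eta$-hull} is a set $U=\conv W$, where $W\subset K\times\R$ is non-empty and compact, $\Gamma\leq\eta$ on $W$, and $\Gamma\geq0$ on $U$.
\end{defn}

All $\eta$-hulls are compact and lie in a fixed closed ball $\mathbb{B}\subset\R^{d+1}$. We first show that points which are close to $\Sigma$, and which lie approximately inside the same face of an $\eta$-hull, form a bounded number of small clusters.

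\begin{lem}\label{cluster}
There are an integer $N\geq2$ and constants $C_0>0$, $\theta\in(0,1]$ with the following property. If $U$ is an $\eta$-hull, and if $z,z_1,\dots,z_N\in U$ satisfy
$$
\Gamma(z_k)\leq\eta\quad\hbox{and}\quad\dist\big(z\pm2(z_k-z),U\big)\leq\eta
$$
for all $k$ and both signs, then $|z_k-z_l|\leq C_0\eta^\theta$ for some $k\neq l$.
\end{lem}

\noindent{\bf Proof:} An affine subspace of $\R^{d+1}$ that meets $\Sigma$ has the form $\{z;\ Mz=Mz_0\}$, where $z_0\in\Sigma$ and $M$ is an orthogonal projection. The pairs $(z_0,M)$ form a compact subanalytic set. By Proposition \ref{sub}, there is thus an integer $N$ such that the intersection of $\Sigma$ with any affine subspace has fewer than $N$ connected components.

Let $n=2N(d+2)$ and consider configurations
$$
\omega=(w_1,\dots,w_n;\ \zeta_1,\dots,\zeta_N;\ \zeta)\in\Sigma^n\times\Sigma^N\times\mathbb{B}.
$$
With $\Pi=\conv\{w_1,\dots,w_n\}$, set
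$$
f(\omega)=\max_\Pi(-\Gamma)+\sum_{k,\pm}\dist\big(\zeta\pm2(\zeta_k-\zeta),\Pi\big),\qquad r(\omega)=\min_{k\neq l}|\zeta_k-\zeta_l|.
$$
These functions are continuous and subanalytic. Each term of $f$ is non-negative, since $\Gamma(w_i)=0$. We claim that $f(\omega)=0$ implies $r(\omega)=0$.

Assume $f(\omega)=0$. We first check that $\Pi\cap\Sigma$ is finite. By Carath\'eodory's theorem, each point $\zeta'$ of this set lies in the relative interior of a simplex $T$ whose vertices are among the $w_i$. The affine hull of $T$ does not contain the vertical direction, for otherwise we could move $\zeta'$ upward inside $T$ and make $\Gamma$ negative. Hence $T$ is the graph of an affine function over a simplex $S\subset K$. Its vertices are on $\Sigma$, so this function is $\ell_S$, and $H\geq\ell_S$ on $S$ because $\Gamma\geq0$ on $T$. As $S$ is not flat, $T\cap\Sigma$ is finite. There are finitely many possible simplices $T$, so $\Pi\cap\Sigma$ is finite.

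Next, $\zeta$ is the midpoint of the points $\zeta\pm2(\zeta_k-\zeta)$ of $\Pi$. Let $\Phi$ be the face of $\Pi$ that contains $\zeta$ in its relative interior. Both points belong to $\Phi$. Therefore $\zeta_k$, which is the midpoint of $\zeta$ and $\zeta+2(\zeta_k-\zeta)$, is also in the relative interior of $\Phi$. Since $\Phi\cap\Sigma$ is finite, each $\zeta_k$ is an isolated point of the intersection of $\Sigma$ with the affine hull of $\Phi$. By the choice of $N$, two of the $\zeta_k$ coincide. This proves the claim, and Proposition \ref{sub} gives $r\leq Cf^\theta$.

Now let $U=\conv W$ and $z,z_1,\dots,z_N$ be as in the statement. Each of the $2N$ points $z\pm2(z_k-z)$ is within $\eta$ of a convex combination of $d+2$ points of $W$. Raise these $n$ points of $W$ vertically to $\Sigma$ to obtain $w_1,\dots,w_n$. Raise $z_k$ in the same way to obtain $\zeta_k$, and set $\zeta=z$. No point is moved by more than $\eta$. Every point of $\Pi$ is then a point of $U$ raised by at most $\eta$, so $-\Gamma\leq\eta$ on $\Pi$. Each distance appearing in $f(\omega)$ is at most $4\eta$. Hence $f(\omega)\leq(8N+1)\eta$, and
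$$
\min_{k\neq l}|z_k-z_l|\leq r(\omega)+2\eta\leq C_0\eta^\theta,
$$
as required.\qed

To follow a martingale through the approximate faces of $U$, we use a barrier. The existence statement below is \cite[Theorem 2.5.1]{N-N}, and the three properties hold for every self-concordant barrier \cite[Theorems 4.1.5, 4.1.7 and 4.2.4]{N}.

\begin{prop}\label{barrier} (Nesterov-Nemirovskii)
There is $\nu=\nu(d)$ such that every non-empty bounded open convex set $\Omega\subset\R^{d+1}$ carries a convex function $F\in C^3(\Omega)$ with the following properties. Write
$$
\|h\|_z^2=\langle\nabla^2F(z)h,h\rangle\quad\hbox{and}\quad R_F(z',z)=F(z')-F(z)-\langle\nabla F(z),z'-z\rangle.
$$
Then, for all $z,z'\in\Omega$,
\begin{enumerate}
\item $z+h\in\Omega$ whenever $\|h\|_z<1$;
\item $R_F(z',z)\geq\|z'-z\|_z-\log(1+\|z'-z\|_z)$;
\item $\langle\nabla F(z),z'-z\rangle\leq\nu$.
\end{enumerate}
\end{prop}

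\begin{lem}\label{occupation}
Let $(X_s)_{0\leq s\leq1}$ be a continuous martingale with values in an $\eta$-hull $U$. Then each coordinate $X^i$ satisfies
$$
\E\int_0^1{\bf 1}_{\{\Gamma(X_s)\leq\eta\}}\,d\langle X^i\rangle_s\leq C\eta^\theta\log(1/\eta).
$$
\end{lem}

\noindent{\bf Proof:} Apply Proposition \ref{barrier} to $\Omega=\{z;\ \dist(z,U)<\eta\}$. Let $z\neq z'$ be points of $U$, and write $z'=z+\rho e$ with $\rho>0$ and $|e|=1$. Since $z'+\frac\eta2e\in\Omega$, property 3 gives
$$
\frac{d}{d\tau}F(z+\tau e)\leq\frac{\nu}{\rho+\eta/2-\tau}\qquad\hbox{for }0\leq\tau\leq\rho.
$$
Integrating, and recalling that $U\subset\mathbb{B}$, we obtain
\begin{equation}\label{osc}
\max_UF-\min_UF\leq C\log(1/\eta).
\end{equation}

Let $c_0=\frac13-\log\frac43>0$. For $z\in U$, set
$$
A_z=\{z'\in U;\ R_F(z',z)\leq c_0,\ \Gamma(z')\leq\eta\}.
$$
If $z'\in A_z$, then $\|z'-z\|_z\leq1/3$ by property 2, hence $z\pm2(z'-z)\in\Omega$ by property 1. By Lemma \ref{cluster}, $A_z$ does not contain $N$ points at mutual distances greater than $C_0\eta^\theta$. It is therefore covered by $N$ closed balls of that radius, and its projection $A_z^i$ on the $i$-th axis has Lebesgue measure
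\begin{equation}\label{small}
|A_z^i|\leq2NC_0\eta^\theta.
\end{equation}
The set $\{(z,a);\ z\in U,\ a\in A_z^i\}$ is compact, hence Borel.

Define stopping times by $T_0=0$ and
$$
T_{j+1}=1\wedge\inf\{s\in[T_j,1];\ R_F(X_s,X_{T_j})\geq c_0\}.
$$
Optional stopping gives
$$
\E F(X_{T_{j+1}})-\E F(X_{T_j})=\E R_F(X_{T_{j+1}},X_{T_j})\geq c_0\,\Prob(T_{j+1}<1).
$$
Summing and using (\ref{osc}), we get
\begin{equation}\label{count}
\sum_{j\geq0}\Prob(T_j<1)\leq C\log(1/\eta).
\end{equation}
In particular, almost surely $T_j=1$ for $j$ large.

If $T_j\leq s\leq T_{j+1}$ and $\Gamma(X_s)\leq\eta$, then $X_s\in A_{X_{T_j}}$. Let $\mathcal{L}^a$ be the local time of $X^i$ at level $a$. The occupation times formula \cite[Chapter VI]{R-Y} holds almost surely for all Borel sets at once, so
$$
\int_{T_j}^{T_{j+1}}{\bf 1}_{\{\Gamma(X_s)\leq\eta\}}\,d\langle X^i\rangle_s\leq\int_{A^i_{X_{T_j}}}\big(\mathcal{L}^a_{T_{j+1}}-\mathcal{L}^a_{T_j}\big)\,da.
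$$
For each $a$, Tanaka's formula gives
$$
\E\big[\mathcal{L}^a_{T_{j+1}}-\mathcal{L}^a_{T_j}\,\big|\,\mF_{T_j}\big]=\E\big[|X^i_{T_{j+1}}-a|-|X^i_{T_j}-a|\,\big|\,\mF_{T_j}\big]\leq C\,{\bf 1}_{\{T_j<1\}}.
$$
The event $\{a\in A^i_{X_{T_j}}\}$ belongs to $\mF_{T_j}$. By Fubini's theorem and (\ref{small}), the expected contribution of $[T_j,T_{j+1}]$ is therefore at most $C\eta^\theta\,\Prob(T_j<1)$. We conclude with (\ref{count}).\qed

We can now bound the covariance of a martingale by a power of its defect, uniformly in the datum.

\begin{prop}\label{holder}
Let $t=1$ and $\alpha=\theta/12$. For every $g\in\mC(K)$, every $x\in\R^d$ and every Brownian $P\in\mM_1(K)$,
$$
\Cov(P)\leq C\,D(P)^\alpha.
$$
\end{prop}

\noindent{\bf Proof:} Since $\Cov(P)\leq L\sqrt d$, it suffices to show that $\Cov(P)\leq C\eta^{\theta/3}$ whenever $0<\eta\leq1/2$ and $D(P)\leq\eta^4$.

The function $G(p)=g^*(p)-\langle x,p\rangle+u(1,x)$ is convex and lower semi-continuous, and $G+H\geq0$ by (\ref{Hopf}). Therefore
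$$
V=\{(p,y)\in K\times\R;\ y\leq-G(p)\}
$$
is a closed convex set on which $\Gamma\geq0$. As $D(P)$ is finite, $G(P_1)$ is integrable. We lift $P$ to the martingale
$$
Y_s=\big(P_s,\,-\E[G(P_1)|\mF_s]\big).
$$
It takes values in $V$ by Jensen's inequality, and
\begin{equation}\label{depth}
\int_0^1\E\,\Gamma(Y_s)\,ds=\E\Big[G(P_1)+\int_0^1H(P_s)\,ds\Big]=D(P)\leq\eta^4.
\end{equation}
Choose $s_1\in[1-\eta,1]$ with $\E\,\Gamma(Y_{s_1})\leq\eta^3$. The set $W=\{z\in V;\ \Gamma(z)\leq\eta\}$ is compact, and $\Prob(Y_{s_1}\notin W)\leq\eta^2$. In particular, $W$ contains some point $z_*$. Since $U=\conv W$ is contained in $V$, it is an $\eta$-hull.

Let $\chi=Y_{s_1}$ if $Y_{s_1}\in W$, and $\chi=z_*$ otherwise. The filtration is Brownian, so $X_s=\E[\chi|\mF_s]$ is a continuous martingale with values in $U$. We have
$$
|\chi-Y_{s_1}|\leq\big(C+\Gamma(Y_{s_1})\big){\bf 1}_{\{Y_{s_1}\notin W\}},
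$$
hence $\E|X_s-Y_s|\leq C\eta^2$ for $s\leq s_1$. Since $\Gamma$ is Lipschitz, (\ref{depth}) gives $\int_0^{s_1}\E\,\Gamma(X_s)\,ds\leq C\eta^2$. As $\Gamma(X_s)\geq0$, Markov's inequality yields
\begin{equation}\label{bad}
\int_0^{s_1}\Prob(\Gamma(X_s)>\eta)\,ds\leq C\eta.
\end{equation}

The first $d$ coordinates of $X$ form a Brownian martingale $P'_s=P'_0+\int_0^sa_r\,dB_r$ with values in $K$, and
$$
\Cov(P)=\E\langle B_1-B_{s_1},P_1\rangle+\E\langle B_{s_1},P_{s_1}-P'_{s_1}\rangle+\E\int_0^{s_1}\tr a_s\,ds.
$$
The first term is at most $L\sqrt{d\eta}$. The second is at most $2L\sqrt d\,\eta$, because $P_{s_1}=P'_{s_1}$ outside an event of probability at most $\eta^2$. For the third, use $|\tr a_s|\leq\sqrt d\,|a_s|$ and split according to whether $\Gamma(X_s)\leq\eta$. The Cauchy-Schwarz inequality, Lemma \ref{occupation}, (\ref{rep}) and (\ref{bad}) give
$$
\E\int_0^{s_1}|a_s|\,ds\leq C\big(\eta^\theta\log(1/\eta)\big)^{1/2}+CL\sqrt\eta.
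$$
Since $\theta\leq1$, all three terms are bounded by $C\eta^{\theta/3}$.\qed

\noindent{\bf Proof of Theorem \ref{dichotomy}, part 2:} In (\ref{key}) we may restrict to Brownian martingales with finite defect. Proposition \ref{holder} then gives
$$
\mE_K(\eps)\leq\sup_{D\geq0}\big(C\sqrt{2\eps}\,D^\alpha-D\big)=C'\eps^{\frac1{2(1-\alpha)}},
$$
which is (\ref{fast}) with $\delta=\frac{\alpha}{2(1-\alpha)}$.\qed

\begin{rmk}\rm
The exponent $\delta$ has to depend on $H$. Take $d=1$, $H(p)=p^{2m}$ and $g(x)=|x|$, and let $P$ be $r$ times a Brownian motion stopped at $\pm1$, where $0<r\leq1$. Then (\ref{key}) gives $u^\eps(1,0)-u(1,0)\geq cr\sqrt\eps-r^{2m}$. For small $\eps$ and the best $r$, this lower bound is of order $\eps^{m/(2m-1)}$.
\end{rmk}

\section{The logarithmic rate for regular data}

When $\nabla g$ is Lipschitz, the part of the defect that comes from Jensen's inequality is already enough, and this part does not involve $H$. It produces a time-weighted bound on the volatility. Such bounds were obtained in \cite{C-G} from the uniform convexity of $H$.

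\medskip

\noindent{\bf Proof of Theorem \ref{log}:} 1) Take $K=\{|p|\leq L\}$, and let $P_s=P_0+\int_0^sa_r\,dB_r$ be a Brownian martingale with finite defect. The function $g^*-\frac1{2\kappa}|\cdot|^2$ is convex, so
$$
\E[g^*(P_t)-g^*(P_s)]\geq\frac1{2\kappa}\,\E\int_s^t|a_r|^2\,dr.
$$
By (\ref{Jensen}), it follows that $D(P)\geq\frac1{2\kappa t}\E\int_0^ts|a_s|^2\,ds$. For any $\mu>0$, Young's inequality gives
$$
\sqrt{2\eps}\,\tr a_s\leq\frac{s+\mu}{2\kappa t}|a_s|^2+\frac{d\kappa t\,\eps}{s+\mu}.
$$
Integrating and using (\ref{rep}), we obtain
$$
\sqrt{2\eps}\,\Cov(P)-D(P)\leq\frac{\mu L^2}{2\kappa t}+d\kappa t\,\eps\log\Big(1+\frac t\mu\Big).
$$
Choose $\mu=2d\kappa^2t^2\eps/L^2$ and apply (\ref{key}) to get (\ref{logbound}).

2) As in \cite{QSTY,C-D1}, we use the Cole-Hopf transform. Let $H(p)=-|p|^2/(2\kappa t)$. Define $g$ by $g^*(p)=|p|^2/(2\kappa)$ for $|p|\leq L$, and $g^*=\infty$ elsewhere. Then $g$ satisfies the hypotheses, $g(y)=\kappa|y|^2/2$ for $|y|\leq L/\kappa$, and $u(t,0)=0$. Moreover,
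$$
u^\eps(t,0)=2\kappa t\eps\,\log\int_{\R^d}(4\pi\eps t)^{-d/2}\exp\Big(\frac{g(y)}{2\kappa t\eps}-\frac{|y|^2}{4\eps t}\Big)\,dy.
$$
The exponent vanishes for $|y|\leq L/\kappa$, so $u^\eps(t,0)\geq d\kappa t\,\eps\log(1/\eps)-C\eps$. The matching upper bound is (\ref{logbound}).\qed

\section{The isotropic case}

\noindent{\bf Proof of Corollary \ref{radial}:} 1) By Theorem \ref{dichotomy}, we must show that the condition on $h$ is equivalent to the existence of a flat simplex in $K$.

Suppose the condition holds. By analyticity, the local minimum at $a$ is strict, so we may take for $b$ the first point after $a$ where $h=h(a)$. For small $\varphi>0$, consider the triangle with vertices $be_1$ and $a(\cos\varphi\,e_1\pm\sin\varphi\,e_2)$. Its points satisfy $a\cos\varphi\leq|p|\leq b$, hence $H\geq h(a)$ on it, with equality at the vertices. The point $ae_1$ lies in its relative interior, so the contact set contains an arc of the circle of radius $a$. The triangle is therefore flat.

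Conversely, let $S\subset K$ be flat. Passing to a face, assume that it has infinitely many contact points in its relative interior. Write its affine hull as $p_0+V$, where $V$ is a linear subspace and $p_0\perp V$, and write $\ell_S(p_0+q)=\ell_0+\langle m,q\rangle$ with $m\in V$. At an interior contact point $p_0+q$, the gradient of $H$ along $V$ equals $m$, and it is a multiple of $q$. If $m\neq0$, all these points lie on the line $p_0+\R m$. By analyticity, $H(p_0+sm)=\ell_0+s|m|^2$ for all $s$, which is impossible since the left side is even in $s$. Hence $\ell_S$ is constant.

Take an interior contact point $p\neq p_0$ and set $a=|p|>0$. The norm takes on $S$ all values close to $a$, so $h$ has a local minimum at $a$. By the strict convexity of $|\cdot|^2$, some vertex of $S$ has norm $b\in(a,R]$, and $h(b)=\ell_0=h(a)$.

2) The restriction of $H_0$ to any line has degree six, so $H_0$ is affine on no segment. Since $H_0\geq0$ on $K=\{|p|\leq2\}$ and $H_0=0$ on its boundary, (\ref{Hopf}) gives $u(t,x)=2|x|$. The set $Z(t,0)$ is the union of the spheres of radii $1$ and $2$.

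For the lower bound, let $\rho(t)=\sqrt{2(d-1)\eps t}$ and $w(t,x)=\max\{2|x|,\ |x|+\rho(t)\}$. No smooth function touches $w$ from above where $x=0$ or $|x|=\rho(t)$. Elsewhere $H_0(\nabla w)=0$. For $|x|>\rho$ we have $\partial_tw=0\leq\eps\Delta w$, and for $0<|x|<\rho$,
$$
\partial_tw=\frac{(d-1)\eps}{\rho}\leq\frac{(d-1)\eps}{|x|}=\eps\Delta w.
$$
Thus $w$ is a subsolution of (\ref{HJ}), and
\begin{equation}\label{cone}
u^\eps(t,0)\geq\sqrt{2(d-1)\eps t}\qquad\hbox{for all }\eps,t>0.
\end{equation}

For the upper bound, let $P$ be optimal at $(t,0)$, let $P^c$ be its continuous martingale part, and define the matrix $a_s$ by $d\langle P^i,B^j\rangle_s=a_s^{ij}\,ds$. Then $\Cov(P)=\E\int_0^t\tr a_s\,ds$ and $\tr d\langle P^c\rangle_s\geq|a_s|^2\,ds$. A martingale in $K$ that reaches an extreme point stays there, so $a_s=0$ almost everywhere on $\{|P_s|=2\}$. On $[0,t)$ the semimartingale $|P|^2$ takes only two values, so its continuous martingale part vanishes by the occupation times formula. Hence $P^c$ has no radial component. In particular $P_s^{\top}a_s=0$, so $a_s$ has rank at most $d-1$, and $\tr a_s\leq\sqrt{d-1}\,|a_s|$.

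Let $m(s)=\Prob(|P_s|=1)=2-\E|P_s|$ for $s<t$. Apply It\^o's formula to a smooth convex function that equals $|p|$ for $|p|\geq1/2$. The jump terms are non-negative, so $m$ is non-increasing and $-m'(s)\geq\frac12\E|a_s|^2$ for almost every $s$. Therefore
$$
\Cov(P)\leq\sqrt{d-1}\int_0^t\big(m(s)\,\E|a_s|^2\big)^{1/2}ds\leq\sqrt{d-1}\int_0^t\big(-(m^2)'(s)\big)^{1/2}ds\leq\sqrt{(d-1)t}.
$$
Theorem \ref{expansion} and (\ref{cone}) now give the result.\qed

\begin{rmk}\rm
The same Hamiltonian shows that the convexity of $g$ cannot be dropped from Theorem \ref{log}. Let $g$ be smooth, with $g(x)\leq2|x|$ and equality for $|x|\geq1$. For $A$ large, the function
$$
v(t,x)=\min\{2|x|,\ 3|x|-A+t\}
$$
lies below $g$ at time $0$. The space-time gradient of a smooth function touching $v$ from above has the form $(\tau,(2+\tau)x/|x|)$ with $x\neq0$ and $0\leq\tau\leq1$, and $H_0(p)\leq-36\tau$ when $|p|=2+\tau$. So $v$ is a subsolution for $\eps=0$, and by comparison $u(t,x)=2|x|$ for $t\geq A$. Applying (\ref{CL}) at time $A$, and then (\ref{cone}), we get
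$$
u^\eps(t,0)-u(t,0)\geq\sqrt{2(d-1)\eps(t-A)}-C\sqrt{\eps A}.
$$
For a fixed large $t$, this is at least $\sqrt\eps$ for all $\eps>0$.
\end{rmk}

\end{document}
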